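\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\KK{\mathbb{K}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\xb{\mathbf{x}}
\def\ab{\mathbf{a}}
\def\one{\mathbf{1}}
\def\Tor{\mathrm{Tor}}
\def\reg{\mathrm{reg}}
\def\lk{\mathrm{lk}}
\def\supp{\mathrm{supp}}
\def\vn{\mathrm{v}}

\begin{document}

\title[Beyond simplicial subclutters]{Multigraded Betti numbers beyond simplicial subclutters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bigdeli and Yazdan Pour computed the multigraded Betti numbers of $I+(u)$ from those of $I$, when $I$ is attached to a uniform clutter and $u$ comes from a circuit containing a simplicial element. We extend their formula to all monomial ideals $I$ and monomials $u$ such that $I\colon u$ is generated by variables, and we give a necessary and sufficient condition for the original formula to hold. We then ask whether a suitable $u$ always exists if $I$ has linear quotients. The answer is negative in every degree $d\geq 3$: square-free ideals with linear quotients generated in degree $d$ can have arbitrarily large $\vn$-number. It follows that collapsibility is not bounded in terms of the Leray number, which answers a question of Matou\v{s}ek and Tancer. It also follows, together with earlier work, that for large $n$ the $k$-skeleton of the simplex on $n$ vertices is extendably shellable exactly when $k\leq 2$ or $k\geq n-3$. Finally, two questions of Bigdeli and Yazdan Pour on chordal $d$-uniform clutters are shown to have a positive answer exactly when $d\leq 3$.
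\end{abstract}
\maketitle

\section*{Introduction}

A natural way to study the minimal free resolution of a monomial ideal $I\subset S=\KK[x_1,\ldots,x_n]$ is to change one generator at a time and to keep track of the Betti numbers. Let $\C$ be a $d$-uniform clutter and let $I$ be generated by the monomials of the $d$-sets which are not circuits of $\C$. Removing a circuit $F$ from $\C$ then adds the monomial $u=\xb_F$ to $I$. Suppose that $F$ contains a simplicial element of $\C$. Bigdeli, Yazdan Pour and Zaare-Nahandi \cite{BYZ} showed that the non-linear Betti numbers do not change. The main theorem of Bigdeli and Yazdan Pour \cite[Theorem~2.4]{BY} gives all multigraded Betti numbers of $I+(u)$ in terms of those of $I$. Other conditions under which most Betti numbers survive the addition of a monomial are given in \cite{BF, FL}, and the case of ideals with linear quotients is treated in \cite{HT, Doc}. In this paper we determine exactly when the formula of \cite{BY} holds, and whether a circuit for which it holds has to exist.

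\medskip
The notation is fixed in Section~\ref{prelim}. In Section~\ref{betti}, $I$ is an arbitrary monomial ideal and $u\notin I$ is a monomial of any positive degree. Theorem~\ref{formula} gives all multigraded Betti numbers of $I+(u)$ whenever $I\colon u$ is generated by variables, and one strand of them with no hypothesis at all. In this generality some Betti numbers go up and others go down, and a simplicial complex decides which. Theorem~\ref{criterion} shows that the formula of \cite{BY} holds if and only if the non-linear graded Betti numbers are unchanged, and Corollary~\ref{clutter criterion} describes the circuits for which this happens. We call them \emph{admissible}. Circuits through a simplicial element are admissible, but so are all triangles of the dunce hat, to which the theorem of \cite{BY} does not apply. The proofs in this section are short. Like the theory of Betti splittings \cite{FHV}, they rest on a long exact sequence of $\Tor$ modules.

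\medskip
Section~\ref{rigid} is the main part of the paper. One would like every non-empty clutter whose ideal has linear quotients to have an admissible circuit. By Alexander duality, this amounts to Simon's conjecture \cite{Sim} that the $k$-skeleton of the simplex on $n$ vertices is extendably shellable, where $k=n-d-1$. It is true for $d\leq 2$ \cite{BYZ2, Doc} and for $k\leq 2$ \cite{BE}. Bolognini and Sentinelli \cite{BS} recently found counterexamples with $d=12$, and Oh \cite{Oh} obtained further ones with $d=7k-9\geq 12$. We show that the statement fails for every $d\geq 3$, and in a much stronger form. Recall that the $\vn$-number of $I$ is the least degree of a form $f$ such that $I\colon f$ is prime. An admissible circuit forces $\vn(I)\leq d$. By Theorem~\ref{main}, for each fixed $d\geq 3$ the $\vn$-number is unbounded on square-free ideals with linear quotients generated in degree $d$. Consequently, for any given $r$ there is such an ideal whose linear resolution is destroyed by every choice of between $1$ and $r$ new monomial generators of degree $d$ (Corollary~\ref{isolated}).

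Theorem~\ref{main} has two further applications. Together with the example of \cite{BS}, it decides Simon's conjecture for all but finitely many pairs $(n,k)$ (Corollary~\ref{simon}). Our examples are very large, and we do not determine the remaining pairs. Secondly, Matou\v{s}ek and Tancer \cite{MT} constructed $2t$-Leray complexes which are not $(3t-1)$-collapsible, and asked whether collapsibility is bounded by some function of the Leray number. In a related direction, Civan \cite{Civ} showed that the difference between the $\vn$-number and the regularity of an edge ideal is unbounded. We obtain $2$-Leray flag complexes which are not $m$-collapsible, for any given $m$, and edge ideals of regularity at most $3$ with arbitrarily large $\vn$-number (Corollary~\ref{leray}).

\medskip
In Section~\ref{chordal} we return to two questions left open in \cite[Remark~1 and Section~4]{BY}. Is a simplicial subclutter of a chordal clutter chordal? Is a clutter chordal if $\varnothing$ is one of its simplicial subclutters? By Theorem~\ref{threshold}, both answers are positive for $d\leq 3$ and negative for $d\geq 4$. The positive part follows quickly from a theorem of Tancer \cite{Tan}. The negative part combines Theorem~\ref{main} with one of his constructions.

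\section{Preliminaries}\label{prelim}

Throughout, $\KK$ is a field and $S=\KK[x_1,\ldots,x_n]$ has its standard multigrading. For $U\subseteq[n]$ we write $\xb_U=\prod_{j\in U}x_j$, and $\one_U\in\mathbb{Z}^n$ is the multidegree of $\xb_U$. We abbreviate $F\cup\{y\}$ to $F+y$.

\subsection{Betti numbers}
We compute $\Tor_i^S(\KK,E)$ as the homology $H_i(E)$ of the Koszul complex $E\otimes\bigwedge\KK^n$, and we denote the standard basis of $\bigwedge \KK^n$ by $\varepsilon_U$, $U\subseteq [n]$. Thus $\beta_{i,\ab}(I)=\dim_\KK H_{i+1}(S/I)_\ab$ for a proper monomial ideal $I$ and $i\geq0$.

Let $I$ be generated in degree $d$. Its \emph{non-linear} Betti numbers are those in homological degree $i$ and total degree greater than $i+d$. The ideal has a \emph{linear resolution} if they all vanish, and it is \emph{linearly presented} if they vanish for $i=1$. A monomial ideal has \emph{linear quotients} if its minimal generators can be ordered as $u_1,\ldots,u_s$ so that each $(u_1,\ldots,u_{i-1})\colon u_i$ is generated by variables. For equigenerated ideals this implies a linear resolution over every field \cite[Proposition~8.2.1]{HH}.

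The \emph{$\vn$-number} $\vn(I)$ of a proper graded ideal, introduced in \cite{CSTVV}, is the least degree of a form $f$ such that $I\colon f$ is prime.

\subsection{Simplicial complexes and collapses}
A \emph{complex} on a finite set $V$ is a family of subsets of $V$ which is closed under taking subsets. It may be void, and an element of $V$ need not be a vertex. We write $\langle W\rangle$ for the complex of all subsets of $W$, and $\partial W$ for the complex of its proper subsets. The induced subcomplex on $W$ is $\Delta_W$, the join is denoted by $*$, and
\[
\Delta\setminus F=\{G\in\Delta\colon F\not\subseteq G\},\qquad
\lk_\Delta(F)=\{G\colon G\cap F=\varnothing,\ G\cup F\in\Delta\}.
\]
A complex is \emph{flag} if it is the clique complex of a graph. It is \emph{$k$-Leray} over $\KK$ if $\widetilde H_i(\Delta_W;\KK)=0$ for all $W$ and all $i\geq k$. By Hochster's formula, this means that the Stanley--Reisner ideal satisfies $\reg(I_\Delta)\leq k+1$.

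A face is \emph{free} if it lies in exactly one facet. In particular, facets are free. For a non-void complex $\Delta$, let $\vn(\Delta)$ be the least cardinality of a free face. The next lemma is known; see \cite[Theorem~3.1]{Doc} and \cite{Civ}.

\begin{lem}\label{free}
Let $\Delta$ be a non-void complex on $[n]$ and let $F\subseteq[n]$. The ideal $I_\Delta\colon\xb_F$ is prime if and only if $F$ is a free face. In this case it equals $(x_j\colon j\notin N)$, where $N$ is the facet containing $F$. Moreover, $\vn(I_\Delta)=\vn(\Delta)$.
\end{lem}

\begin{proof}
The ideal $I_\Delta$ is the intersection of the primes $P_N=(x_j\colon j\notin N)$ over all facets $N$. Hence $I_\Delta\colon f$ is the intersection of those $P_N$ which do not contain $f$, and it is prime if and only if there is exactly one such $N$. A monomial lies outside $P_N$ if and only if its support is contained in $N$. Finally, if a form $f$ lies outside $P_N$ and in all the other primes, then so does one of its monomials.
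\end{proof}

Following Wegner \cite{Weg}, the passage from $\Delta$ to $\Delta\setminus F$, where $F$ is a free face with $|F|\leq k$, is an \emph{elementary $k$-collapse}. We write $\Delta\searrow_k\Delta'$ if a sequence of such steps leads from $\Delta$ to $\Delta'$. The complex $\Delta$ is \emph{$k$-collapsible} if $\Delta'$ can be taken to be void. This is the case if all faces of $\Delta$ have at most $k$ elements. The clique complex of a chordal graph is $1$-collapsible, since chordal graphs have simplicial vertices \cite{Dir}. We collect some standard facts; compare \cite[Section~5]{Tan}.

\begin{lem}\label{collapse}
Suppose that $\Delta\searrow_k\Delta'$.
\begin{itemize}
\item[\rm (a)] If $\Lambda$ is a complex with $\Lambda\cap\Delta\subseteq\Delta'$, then $\Lambda\cup\Delta\searrow_k\Lambda\cup\Delta'$.
\item[\rm (b)] If $W$ is a set of new vertices, then $\Delta*\langle W\rangle\searrow_k\Delta'*\langle W\rangle$.
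\item[\rm (c)] If $\Delta=\lk_\Lambda(w)$ for a vertex $w$ of $\Lambda$, then $\Lambda\searrow_{k+1}(\Lambda\setminus w)\cup(\Delta'*\langle w\rangle)$. In particular, $\Lambda\searrow_{k+1}\Lambda\setminus w$ if $\lk_\Lambda(w)$ is $k$-collapsible.
\item[\rm (d)] The sequence from $\Delta$ to $\Delta'$ can be chosen \emph{normal}: each step is either a collapse at a face with exactly $k$ elements, or the removal of a single facet with fewer than $k$ elements.
\end{itemize}
\end{lem}

\begin{proof}
For (a) and (b), use the same sequence of free faces; in (a) none of them belongs to $\Lambda$. For (c), add $w$ to each of them. For (d), let $F$ be free with $|F|<k$ and with facet $F\cup\{y_1,\ldots,y_s\}$. The collapse at $F$ can be replaced by the collapses at $F+y_1,\ldots,F+y_s$, followed by the removal of the facet $F$. Repeating this gives a normal sequence.
\end{proof}

We call a complex $\Delta$ on $V$ \emph{$d$-reachable} if $\langle V\rangle\searrow_d\Delta$.

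\subsection{Chordal clutters and simplicial subclutters}
We use the terminology of \cite{BY, BYZ}. Let $d\geq 2$. A \emph{$d$-uniform clutter} $\C$ on $[n]$ is a set of $d$-subsets of $[n]$, called \emph{circuits}. The complete clutter $\C_{n,d}$ consists of all $d$-subsets, and $I(\bar\C)=(\xb_F\colon F\in\C_{n,d},\ F\notin\C)$. A \emph{clique} is a set all of whose $d$-subsets are circuits. The cliques form a complex $\Delta(\C)$ with $I_{\Delta(\C)}=I(\bar\C)$.

For a $(d-1)$-set $e$, put $N_\C[e]=e\cup\{y\colon e+y\in\C\}$. The set $e$ is a \emph{maximal subcircuit} if it lies in a circuit, and it is a \emph{simplicial element} if $N_\C[e]$ is a clique, that is, if $e$ is free in $\Delta(\C)$. The \emph{deletion} $\C\setminus e$ consists of the circuits not containing $e$. A clutter is \emph{chordal} if successive deletions of simplicial elements reduce it to $\varnothing$. A clutter $\D\subsetneq\C$ is a \emph{simplicial subclutter} of $\C$ if it is obtained by a sequence of steps, each of which removes \emph{some} of the circuits through a simplicial element of the current clutter. A \emph{simplicial clutter} is a simplicial subclutter of $\C_{n,d}$.

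For a complex $\Delta$, let $\F_d(\Delta)$ be the clutter of its faces with $d$ elements.

\begin{lem}\label{dictionary}
Let $\Delta$ be a complex on $[n]$.
\begin{itemize}
\item[\rm (a)] If $\Delta\searrow_{d-1}\Delta'$, then $\F_d(\Delta')$ arises from $\F_d(\Delta)$ by successive deletions of simplicial elements.
\item[\rm (b)] If $\Delta$ is $d$-reachable, then $I(\overline{\F_d(\Delta)})$ has linear quotients. It is the Stanley--Reisner ideal of the complex obtained from $\Delta$ by adding all sets with fewer than $d$ elements.
\end{itemize}
\end{lem}

\begin{proof}
(a) Take a normal sequence. Removing a facet with fewer than $d-1$ elements does not affect $\F_d$. If a $(d-1)$-set $e$ is free with facet $N$, then $N$ is its closed neighborhood in $\F_d$ and is a clique. The collapse at $e$ replaces $\F_d$ by $\F_d\setminus e$.

(b) Take a normal sequence of $d$-collapses, and add all sets with fewer than $d$ elements to every complex in it. What remains is a sequence of collapses of $\langle[n]\rangle$ at $d$-sets $F_1,\ldots,F_s$. After $i$ steps the Stanley--Reisner ideal is $(\xb_{F_1},\ldots,\xb_{F_i})$, so Lemma~\ref{free} applies.
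\end{proof}

\section{Admissible circuits and multigraded Betti numbers}\label{betti}

In this section $I\subset S$ is a monomial ideal, and $u=\xb^{\alpha}\notin I$ is a monomial of degree $d\geq 1$. We put
\[
T=\{j\in[n]\colon x_ju\in I\},\qquad P=(x_j\colon j\in T)\subseteq I\colon u.
\]
For every $U\subseteq T$, the element $u\varepsilon_U$ is a cycle of the Koszul complex of $S/I$.

\begin{defn}
We denote by $\Sigma=\Sigma(I,u)$ the family of all $U\subseteq T$ such that $u\varepsilon_U$ is a boundary.
\end{defn}

\begin{lem}\label{sigma}
The family $\Sigma$ is a complex containing $\varnothing$. If $I=I_\Delta$ and $u=\xb_F$, then a set $U\subseteq T$ belongs to $\Sigma$ if and only if $F$ has coefficient zero in every reduced $(d-1)$-cycle of $\Delta_{F\cup U}$ over $\KK$.
\end{lem}

\begin{proof}
We have $\varnothing\in\Sigma$ because $d\geq1$. Contraction with the $j$-th dual basis vector anticommutes with the Koszul differential, so it maps boundaries to boundaries. For $j\in U$ it maps $u\varepsilon_U$ to $\pm u\varepsilon_{U\setminus\{j\}}$. Hence $\Sigma$ is a complex.

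In the square-free case $T\cap F=\varnothing$. Put $W=F\cup U$. In multidegree $\one_W$ the Koszul complex of $S/I_\Delta$ has the basis $\xb_G\varepsilon_{W\setminus G}$, $G\in\Delta_W$. As in the proof of Hochster's formula, after a change of signs of the basis it is the augmented cochain complex of $\Delta_W$. The element $u\varepsilon_U$ corresponds, up to sign, to the cochain dual to $F$. Over a field, a cochain is a coboundary if and only if it vanishes on all cycles.
\end{proof}

\begin{thm}\label{formula}
If $I\colon u$ is generated by variables, then for all $i\geq 0$ and $\ab\in\mathbb{Z}^n$,
\[
\beta_{i,\ab}(I+(u))-\beta_{i,\ab}(I)=
\begin{cases}
1, & \text{if } \ab=\alpha+\one_U,\ U\in\Sigma,\ |U|=i,\\
-1, & \text{if } \ab=\alpha+\one_U,\ U\subseteq T,\ U\notin\Sigma,\ |U|=i+1,\\
0, & \text{otherwise.}
\end{cases}
\]
For $|\ab|=i+d$, this equality holds without any assumption on $I\colon u$.
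\end{thm}

\begin{proof}
Put $Q=I\colon u$, and let $\mu_i\colon H_i(S/Q)_{\ab-\alpha}\to H_i(S/I)_\ab$ be induced by multiplication by $u$. The long exact sequence of
\[
0\to (S/Q)(-\alpha)\xrightarrow{\ u\ } S/I\to S/(I+(u))\to 0
\]
gives
\begin{equation}\label{les}
\beta_{i,\ab}(I+(u))-\beta_{i,\ab}(I)=\dim_\KK\ker\mu_i-\operatorname{rank}\mu_{i+1}.
\end{equation}
Suppose that $Q=P$. The classes of the $\varepsilon_U$ with $U\subseteq T$ and $|U|=i$ form a basis of $H_i(S/P)$, and their multidegrees are distinct. The class of $\varepsilon_U$ is mapped to that of $u\varepsilon_U$, which is zero exactly when $U\in\Sigma$. So \eqref{les} is the asserted formula.

Now let $Q$ be arbitrary and $|\ab-\alpha|=i$. In total degree $i$ the Koszul complex vanishes in homological degree $i+1$. Hence $\mu_{i+1}=0$, and $H_i(S/Q)_i$ is the kernel of $\bigwedge^i\KK^n\to (S/Q)_1\otimes\bigwedge^{i-1}\KK^n$. Since $P$ and $Q$ contain the same linear forms, this kernel equals $H_i(S/P)_i$, and the same computation applies.
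\end{proof}

The formula of \cite[Theorem~2.4]{BY} is condition (b) of the next theorem.

\begin{thm}\label{criterion}
Suppose that all generators of $I$ have degree at least $d=\deg u$. The following are equivalent.
\begin{itemize}
\item[\rm (a)] $\beta_{i,j}(I+(u))=\beta_{i,j}(I)$ for all $i,j$ with $j>i+d$.
\item[\rm (b)] For all $i\geq0$ and $\ab\in\mathbb{Z}^n$,
\[
\beta_{i,\ab}(I+(u))=\beta_{i,\ab}(I)+
\begin{cases}
1, & \text{if } \ab=\alpha+\one_U,\ U\subseteq T,\ |U|=i,\\
0, & \text{otherwise.}
\end{cases}
\]
\item[\rm (c)] The ideal $I\colon u$ is generated by variables, and $T\in\Sigma$.
\end{itemize}
\end{thm}

\begin{proof}
If $T\in\Sigma$, then $\Sigma=\langle T\rangle$ by Lemma~\ref{sigma}. So (c) implies (b) by Theorem~\ref{formula}. Clearly (b) implies (a).

Assume (a), and write the Hilbert series of $S/(I\colon u)$ as $p(t)/(1-t)^n$. The Betti numbers of $I$ and of $I+(u)$ vanish for $j<i+d$, and they agree for $j>i+d$. By the last assertion of Theorem~\ref{formula},
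\[
t^dp(t)=\sum_{i,j}(-1)^i\bigl(\beta_{i,j}(I+(u))-\beta_{i,j}(I)\bigr)t^j=t^d\sum_{U\in\Sigma}(-t)^{|U|}.
\]
The non-zero polynomial $p(t)$ is divisible by $(1-t)^h$, where $h$ is the height of $I\colon u$. Since $P\subseteq I\colon u$, we obtain
\[
|T|\leq h\leq\deg p=\max\{|U|\colon U\in\Sigma\}\leq |T|.
\]
Hence $T\in\Sigma$. Moreover, $I\colon u$ contains the prime ideal $P$ and has the same height, so $I\colon u=P$.
\end{proof}

\begin{defn}
A circuit $F$ of a uniform clutter $\C$ is \emph{admissible} over $\KK$ if $I=I(\bar\C)$ and $u=\xb_F$ satisfy the conditions of Theorem~\ref{criterion}.
\end{defn}

\begin{cor}\label{clutter criterion}
A circuit $F$ of a $d$-uniform clutter $\C$ is admissible if and only if
\begin{itemize}
\item[\rm (i)] $F$ lies in a unique maximal clique $N$, and
\item[\rm (ii)] $F$ occurs in no $(d-1)$-cycle of $\Delta(\C)$ over $\KK$ which avoids the vertices of $N\setminus F$.
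\end{itemize}
In particular, every circuit containing a simplicial element is admissible.
\end{cor}

\begin{proof}
By Lemma~\ref{free}, (i) says that $I\colon\xb_F$ is generated by variables, and then $T=[n]\setminus N$. By Lemma~\ref{sigma}, (ii) says that $T\in\Sigma$. If $e\subset F$ is simplicial, then (i) holds with $N=N_\C[e]$, and $F$ is the only circuit through $e$ which avoids $N\setminus F$. So the boundary of a chain which avoids $N\setminus F$ and involves $F$ has a non-zero coefficient at $e$.
\end{proof}

The last assertion recovers \cite[Theorem~2.4]{BY}. Circuits satisfying (i) are the exposed circuits of \cite{Doc}. Repeated use of Theorem~\ref{criterion}(b) extends the formula of \cite{BY} for simplicial subclutters.

\begin{cor}\label{iterate}
Let $\D$ be obtained from $\C$ by removing circuits $F_1,\ldots,F_r$ in turn. Suppose that each $F_l$ is admissible when it is removed, and let $N_l$ be its maximal clique at that time. Then $I(\bar\C)$ and $I(\bar\D)$ have the same non-linear multigraded Betti numbers, and
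\[
\beta_{i,i+d}(I(\bar\D))=\beta_{i,i+d}(I(\bar\C))+\sum_{l=1}^r\binom{n-|N_l|}{i}.
\]
\end{cor}

\begin{ex}
(a) Let $I=(x_1x_4x_5,x_2x_3x_5)$ and $u=x_3x_4x_5$, as in \cite[Example~1.2]{BY}. Then $I\colon u=(x_1,x_2)$. The triangles $125$, $245$, $345$, $135$, $123$, $234$ form a sphere, and $\Sigma=\{\varnothing,\{1\},\{2\}\}$. By Theorem~\ref{formula}, three Betti numbers increase by one and $\beta_{1,(1,1,1,1,1)}$ decreases by one.

(b) The middle edge of a path on four vertices is admissible, although neither of its ends is simplicial.

(c) Suppose that $\Delta(\C)$ has no non-zero $(d-1)$-cycle. Then $\C$ has no clique with $d+1$ elements, and every circuit of every subclutter of $\C$ is admissible. So all multigraded Betti numbers of $I(\bar\C)$ are obtained from those of $I(\bar\varnothing)$. This applies to the triangles of a dunce hat, a clutter with no simplicial subclutter at all \cite[Section~4]{BY}.

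(d) The triangles of the six-vertex real projective plane are admissible if and only if $\operatorname{char}\KK\neq2$. So condition (ii) cannot be replaced by one that is independent of the field.
\end{ex}

\section{Clutters without admissible circuits}\label{rigid}

If $\C$ is a graph with at least one edge and $I(\bar\C)$ has a linear resolution, then $\C$ is chordal by Fr\"oberg's theorem \cite{Fr}. Hence $\C$ has an admissible edge, and $\vn(I(\bar\C))\leq 1$. Nothing of this kind is true in higher degrees.

\begin{thm}\label{main}
Let $m\geq d\geq 3$. There is a non-empty $d$-uniform clutter $\C$ such that $\Delta(\C)$ is $d$-reachable and has no free face with at most $m$ elements. In particular, $I(\bar\C)$ is a non-zero ideal with linear quotients, and $\vn(I(\bar\C))>m$.
\end{thm}

The proof has three ingredients: a supply of reachable complexes, a construction which raises $\vn$, and a design which fills in the missing $(d-1)$-sets.

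\subsection{The construction}
We call a complex \emph{locally chordal} if it is the clique complex of a graph in which the neighbors of each vertex induce a chordal graph. This property passes to induced subcomplexes.

\begin{lem}\label{union}
Let $d\geq3$, and let $M_1,\ldots,M_s$, $s\geq1$, be locally chordal complexes on $V$ such that no $(d-1)$-set is a face of two of them. Then $M=M_1\cup\cdots\cup M_s$ is $d$-reachable.
\end{lem}

\begin{proof}
In a locally chordal complex the link of every vertex is $1$-collapsible. By Lemma~\ref{collapse}(c), such a complex $2$-collapses to each of its induced subcomplexes, and also to the void complex.

We use induction on $|V|$, the case $V=\varnothing$ being trivial. Fix $w\in V$. Since $M_j$ is flag, $\lk_{M_j}(w)$ is either void or an induced subcomplex of $M_j\setminus w$. As $d-1\geq 2$, there is a normal sequence of $(d-1)$-collapses from $M_j\setminus w$ to $\lk_{M_j}(w)$. A face of $M\setminus w$ with at least $d-1$ elements belongs to only one $M_j$, and all faces containing it belong to that same $M_j$. Hence the collapses at $(d-1)$-sets in these $s$ sequences can be carried out in $M\setminus w$, one sequence after another. The resulting complex contains $\lk_M(w)=\bigcup_j\lk_{M_j}(w)$, and its other faces have fewer than $d-1$ elements. Removing them in order of decreasing size, we get
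\[
M\setminus w\searrow_{d-1}\lk_M(w).
\]
By induction, $M\setminus w$ is $d$-reachable on $V\setminus\{w\}$. Parts (b) and (c) of Lemma~\ref{collapse} now give
\[
\langle V\rangle\searrow_d (M\setminus w)*\langle w\rangle\searrow_d (M\setminus w)\cup(\lk_M(w)*\langle w\rangle)=M.\qedhere
\]
\end{proof}

Gluing many copies of a complex along a sparse pattern is a familiar way to raise an invariant; in \cite{CKV} it is used to raise the regularity. Here the regularity must not grow. We join each copy with a simplex, and we place every facet of one copy inside the simplex of another copy.

Let $L$ be a complex on a set $V$, such that all elements of $V$ are vertices and $L$ has $q\geq2$ facets. Choose a finite $q$-regular graph $\Gamma$ of girth at least $8$; such graphs exist by \cite{ES}. For each vertex $g$ of $\Gamma$, fix a bijection $h\mapsto\lambda(g,h)$ from the neighbors of $g$ to the facets of $L$. For $A\subseteq V$ put $A^g=A\times\{g\}$, and let $L^g$ be the copy of $L$ on $V^g$. Set
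\[
\tau_g=\bigcup_{h\text{ adjacent to }g}\lambda(h,g)^h,\qquad B_g=V^g\cup\tau_g,
\]
and define two complexes on $\bigcup_g V^g$ by
\[
M=\bigcup_g\langle B_g\rangle,\qquad L^+=\bigcup_g L^g*\langle\tau_g\rangle.
\]

\begin{prop}\label{raise}
With this notation, the following hold.
\begin{itemize}
\item[\rm (a)] The complex $M$ is locally chordal.
\item[\rm (b)] A face $G$ of $M$ belongs to $L^+$ if and only if $G\cap V^g\in L^g$ for all $g$.
\item[\rm (c)] If $L$ is $d$-reachable, then $M\searrow_d L^+$.
\item[\rm (d)] $\vn(L^+)\geq\vn(L)+1$.
\end{itemize}
\end{prop}

\begin{proof}
(a) For a vertex $y$ of $M$, let $\Gamma_y=\{h\colon y\in B_h\}$. If $y\in V^g$, then $\Gamma_y$ consists of $g$ and some of its neighbors. A set of vertices is a face of $M$ if and only if the corresponding sets $\Gamma_y$ have a common element.

Fix $y\in V^g$. If $z=y$, or if $z$ is adjacent to $y$ in $M$, then $\Gamma_z$ meets $\Gamma_y$, so $\Gamma_z$ lies in the ball of radius $3$ around $g$. Since the girth is at least $8$, this ball induces a tree, and these sets $\Gamma_z$ are subtrees of it. Pairwise intersecting subtrees of a tree have a common vertex. Hence every set of pairwise adjacent vertices of $M$ which contains $y$ is a face, and $M$ is flag. The intersection graph of a family of subtrees of a tree is chordal \cite{Gav}, so the neighbors of $y$ induce a chordal graph.

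(b) For $g\neq h$, the set $B_h\cap V^g$ is empty or a facet of $L^g$. So a subset $G$ of $B_h$ satisfies $G\cap V^g\in L^g$ for all $g\neq h$. It satisfies this condition for $g=h$ if and only if $G\in L^h*\langle\tau_h\rangle$.

(c) By Lemma~\ref{collapse}(b), we have $\langle B_g\rangle\searrow_d L^g*\langle\tau_g\rangle$. For $h\neq g$, the set $B_g\cap B_h$ is a face of $L^g*\langle\tau_g\rangle$, because $B_h\cap V^g\in L^g$. By Lemma~\ref{collapse}(a), these collapses can be carried out in $M$ for one $g$ after another.

(d) Let $G$ be a free face of $L^+$ with facet $N$. Then $N=\sigma^g\cup\tau_g$ for some $g$ and some facet $\sigma$ of $L$. Write $G\cap V^g=A^g$. If $\sigma'$ is a facet of $L$ containing $A$, then the face $(\sigma')^g\cup\tau_g$ contains $G$, and hence $\sigma'=\sigma$. So $A$ is free in $L$, and $|A|\geq\vn(L)$.

It remains to show that $G\neq A^g$. Suppose that $G=A^g$, and let $h$ be the neighbor of $g$ with $\lambda(g,h)=\sigma$. Then $G\subseteq\sigma^g\subseteq\tau_h$, so $G+y\in L^+$ for every $y\in V^h$. Since $G$ is free, $V^h\subseteq N$. But $N\cap V^h=\lambda(h,g)^h$, and this is a proper subset of $V^h$ because $L$ has at least two facets. This is a contradiction.
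\end{proof}

The last ingredient is due to Wilson \cite{Wil} for $r=2$, which is the case needed for $d=3$, and to Glock, K\"uhn, Lo and Osthus \cite{GKLO} in general.

\begin{thm}\label{design}
Let $\mathcal H$ be a non-empty $r$-uniform clutter. For $0\leq i<r$, let $D_i$ be the greatest common divisor of the numbers $|\{H\in\mathcal H\colon A\subseteq H\}|$, where $A$ runs over the $i$-sets of vertices. If $n$ is sufficiently large and $D_i$ divides $\binom{n-i}{r-i}$ for all $i$, then $\C_{n,r}$ can be partitioned into isomorphic copies of $\mathcal H$.
\end{thm}

Since $\binom{n-i}{r-i}=\frac{n-r+1}{r-i}\binom{n-i}{r-i-1}$, the divisibility conditions hold whenever $r!\,D_0\cdots D_{r-1}$ divides $n-r+1$. So such a partition exists for infinitely many $n$.

\begin{proof}[Proof of Theorem~\ref{main}]
We show by induction on $t\geq d-1$ that there is a $d$-reachable complex $L$, on a set $V$ with $|V|\geq d$, which contains all $(d-1)$-subsets of $V$ and satisfies $\vn(L)\geq t$. For $t=d-1$ take $L=\partial[d]$.

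Let such an $L$ be given. It has at least two facets, since $\varnothing$ is not free. Form $M$ and $L^+$. By Proposition~\ref{raise}(b),
\begin{equation}\label{small}
\text{every face of $M$ with at most $d-1$ elements belongs to $L^+$.}
\end{equation}
Apply Theorem~\ref{design} to $\F_{d-1}(M)$, which covers all vertices of $M$. We obtain an integer $n$ and isomorphic copies $M_1,\ldots,M_s$ of $M$ with vertices in $[n]$, such that every $(d-1)$-subset of $[n]$ is a face of exactly one $M_j$. Let $L_j\subseteq M_j$ be the corresponding copy of $L^+$, and put $L'=\bigcup_jL_j$.

By \eqref{small}, $L'$ contains all $(d-1)$-subsets of $[n]$. By Proposition~\ref{raise}(a) and Lemma~\ref{union}, the complex $\bigcup_j M_j$ is $d$-reachable. For $i\neq j$ the faces of $M_i\cap M_j$ have at most $d-2$ elements, so they belong to $L_j$ by \eqref{small}. Proposition~\ref{raise}(c) and Lemma~\ref{collapse}(a) therefore give $\bigcup_jM_j\searrow_d L'$. Thus $L'$ is $d$-reachable.

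Let $G$ be a free face of $L'$ with facet $N$, and choose $j$ with $N\in L_j$. Every face of $L_j$ containing $G$ lies in $N$, so $G$ is free in $L_j$. By Proposition~\ref{raise}(d), $|G|\geq t+1$. This completes the induction.

Now take $t=m+1$ and $\C=\F_d(L)$. By Lemma~\ref{dictionary}(b), we have $\Delta(\C)=L$, and $I(\bar\C)$ has linear quotients. This ideal is non-zero because $L$ is not a simplex, and $\C\neq\varnothing$ because the facets of $L$ have more than $m$ elements. Lemma~\ref{free} gives $\vn(I(\bar\C))>m$.
\end{proof}

\subsection{Adding several generators}
The clutters of Theorem~\ref{main} have no admissible circuit, by Corollary~\ref{clutter criterion}. It does not help to add an arbitrary form, or a bounded number of monomials at once.

\begin{cor}\label{isolated}
Let $d\geq3$ and $r\geq1$. There is a non-empty $d$-uniform clutter $\C$ such that $I=I(\bar\C)$ has linear quotients, while none of the following ideals is linearly presented, over any field:
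\begin{itemize}
\item[\rm (a)] $I+(f)$, where $f\notin I$ is a form of degree $d$;
\item[\rm (b)] $I+(u_1,\ldots,u_s)$, where $1\leq s\leq r$ and the $u_i\notin I$ are distinct monomials of degree $d$.
\end{itemize}
\end{cor}

\begin{proof}
Take $\C$ from Theorem~\ref{main} with $m=rd$, and put $\Delta=\Delta(\C)$. Suppose that an ideal $J$ as in (a) or (b) is linearly presented. The map $\Tor_0(\KK,I)\to\Tor_0(\KK,J)$ is injective, so $\Tor_1(\KK,J)\to\Tor_1(\KK,J/I)$ is surjective. Hence the relations of $J/I$ are generated by linear ones. In case (a), this says that $I\colon f$ is generated by linear forms. Then $\vn(I)\leq d$, a contradiction.

In case (b), let $U=\bigcup_i\supp(u_i)$, and let $G$ be a facet of $\Delta_U$ containing $\supp(u_1)$. Put $W=\{y\in[n]\colon G+y\in\Delta\}$, so that $W\cap U=G$. Since $|G|\leq rd$, the face $G$ is not free. Therefore $W\notin\Delta$ and $\xb_Wu_1\in I$.

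Let $[u_1],\ldots,[u_s]$ be the basis of the free module mapping onto $J/I$. The linear relations are spanned by the elements $x_a[u_i]-x_b[u_j]$ with $x_au_i=x_bu_j$, and the elements $x_a[u_i]$ with $x_au_i\in I$. Write the relation $\xb_W[u_1]$ as a multihomogeneous combination of these. In a multiple of an element of the first kind the coefficients sum to zero, so an element of the second kind must occur. Thus some monomial $x_au_i\in I$ divides $\xb_Wu_1$. Then $a\in W$ and $\supp(u_i)\subseteq W\cap U=G$. So the support of $x_au_i$ lies in the face $G+a$, which contradicts $x_au_i\in I$.
\end{proof}

\subsection{Collapsibility and the Leray number}
The following result answers the question of Matou\v{s}ek and Tancer \cite[Section~1]{MT}. The Leray number $2$ is optimal, since $1$-Leray complexes are $1$-collapsible \cite{Weg}.

\begin{cor}\label{leray}
For every $m$ there is a flag complex which is $2$-Leray over every field and has no free face with at most $m$ elements. In particular, it is not $m$-collapsible. Its Stanley--Reisner ideal is an edge ideal $I$ with $\reg(I)\leq3$ and $\vn(I)>m$.
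\end{cor}

\begin{proof}
The complex consisting of two points is flag and $3$-reachable. If $L$ is flag and $3$-reachable, then $L^+$ is flag by Proposition~\ref{raise}(a),(b), and it is $3$-reachable by Lemma~\ref{union} and Proposition~\ref{raise}(c). By iteration and Proposition~\ref{raise}(d), we obtain a $3$-reachable flag complex $\Delta$ with $\vn(\Delta)>m$.

Add all missing edges to $\Delta$. By Lemma~\ref{dictionary}(b), the Stanley--Reisner ideal of the resulting complex has a $3$-linear resolution over every field, so this complex is $2$-Leray. The added edges do not affect the homology of induced subcomplexes in dimensions at least $2$. Hence $\Delta$ is $2$-Leray as well.
\end{proof}

\subsection{Simon's conjecture}
A pure complex is \emph{extendably shellable} if every shelling of a set of its facets can be completed to a shelling of the whole complex. Let $\Delta_{n,k}$ be the $k$-skeleton of the simplex on $n$ vertices, where $0\leq k<n$.

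\begin{cor}\label{simon}
There is an integer $n_0$ such that, for all $n\geq n_0$, the complex $\Delta_{n,k}$ is extendably shellable if and only if $k\leq2$ or $k\geq n-3$.
\end{cor}

\begin{proof}
The ``if'' part is proved in \cite{BE} and \cite{BYZ2, Doc}. For the converse, put $d=n-k-1$. A shelling of a complex induces a shelling of each link \cite[Lemma~8.7]{Zie}. As noted in \cite{BS}, it follows that the cone over a partial shelling of $\Delta_{n,k}$ which cannot be completed is a partial shelling of $\Delta_{n+1,k+1}$ which cannot be completed. This operation preserves $d$. So it suffices to find a counterexample with some $k$ for each $3\leq d\leq 11$, and a counterexample with $k=3$ for each $d\geq12$.

Let $d\geq3$, and take $\C$ from Theorem~\ref{main} with $m=d$. The monomials $\xb_{F_1},\ldots,\xb_{F_s}$ have linear quotients in this order if and only if the complements of $F_1,\ldots,F_s$ form a shelling \cite[Proposition~8.2.5]{HH}. So the generators of $I(\bar\C)$ give a partial shelling of $\Delta_{n,n-d-1}$. It is incomplete because $\C\neq\varnothing$, and it cannot be continued because $\vn(I(\bar\C))>d$.

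For $d\geq12$ we enlarge the example of \cite{BS}, using inflations as in \cite{Oh}. Given a complex $\Theta$ on $[8]$ and $t\geq2$, take disjoint sets $C_1,\ldots,C_8$ with $|C_1|=t$ and $|C_i|=2$ for $i>1$. Put
\[
E_t=\bigl\{G\subseteq C_1\cup\cdots\cup C_8\colon |G|\leq4,\ \{i\colon G\cap C_i\neq\varnothing\}\in\Theta\bigr\}.
\]
Bolognini and Sentinelli \cite[Sections~3 and 4]{BS} construct a complex $\Theta$ containing all edges such that $E_2$ is pure of dimension $3$ and shellable, and every $4$-element non-face of $E_2$ contains two minimal non-faces.

The complex $E_{t+1}$ arises from $E_t$ by attaching a cone over the $2$-skeleton of the star of a vertex in $C_1$. Stars and skeleta of shellable complexes are shellable \cite{BW, Zie}. Listing the facets of the cone, in a shelling order, after those of $E_t$, we see inductively that every $E_t$ is pure and shellable. A $4$-element non-face of $E_t$ meets at least three of the sets $C_i$, so it has at most two elements in $C_1$. Hence it lies in the vertex set of an induced copy of $E_2$, and it contains two minimal non-faces. A facet added in a shelling step contains only one minimal non-face of the preceding complex. So a shelling of $E_t$ cannot be continued in $\Delta_{t+14,3}$, and here $d=t+10$.
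\end{proof}

\section{Simplicial subclutters vs. chordal clutters}\label{chordal}

Benedetti and Bolognini \cite{BB} found non-chordal clutters whose ideals have linear quotients. The ideals of simplicial clutters form a smaller class \cite[Sections~3 and 4]{BY}, and we show that even these clutters need not be chordal. This leads to a complete answer to the two questions recalled in the introduction.

\begin{thm}\label{threshold}
For $d\geq2$ the following are equivalent.
\begin{itemize}
\item[\rm (a)] Every simplicial subclutter of a $d$-uniform chordal clutter is chordal.
\item[\rm (b)] Every $d$-uniform simplicial clutter is chordal.
\item[\rm (c)] Every $d$-uniform clutter with $\varnothing$ as a simplicial subclutter is chordal.
\item[\rm (d)] $d\leq3$.
\end{itemize}
\end{thm}

We use three known results.
\begin{itemize}
\item[(R1)] A $d$-uniform clutter $\C$ is chordal if and only if $\Delta(\C)$ is $(d-1)$-collapsible \cite[Section~3]{BF}.
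\item[(R2)] For $k\leq2$, every elementary $k$-collapse of a $k$-collapsible complex yields a $k$-collapsible complex \cite[Theorem~1.2]{Tan}. Tancer also shows that this fails for $k\geq3$.
\item[(R3)] For $k\geq2$ and $t\geq0$, there is a $k$-dimensional complex $X$ with $k$-element faces $\rho,\zeta_1,\ldots,\zeta_t$ and the following properties \cite[Proposition~3.2]{Tan}. Vertices from two different ones of these faces have distance at least $3$ in the graph of $X$. The only free face with at most $k$ elements is $\rho$. Finally, $X\searrow_k\partial\rho\cup\langle\zeta_1\rangle\cup\cdots\cup\langle\zeta_t\rangle$.
\end{itemize}

The next lemma is the glued form of (R3), as in \cite[Lemma~3.1]{Tan}, stated for clutters.

\begin{lem}\label{gadget}
Let $d\geq3$, and let $\iota,\gamma_1,\ldots,\gamma_t$ be distinct $(d-1)$-subsets of a set $V$. There are a $d$-uniform clutter $\G=\{G_1,\ldots,G_s\}$ on a set containing $V$, and $(d-1)$-sets $g_i\subset G_i$, such that
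\begin{itemize}
\item[\rm (i)] each $G_i\cap V$ is contained in one of $\iota,\gamma_1,\ldots,\gamma_t$;
\item[\rm (ii)] $g_i\not\subset G_j$ for $j>i$, and either $g_i=\iota$ or $g_i\not\subseteq V$;
\item[\rm (iii)] each $\gamma_j$, and each maximal subcircuit of $\G$ other than $\iota$, lies in at least two circuits of $\G$.
\end{itemize}
\end{lem}

\begin{proof}
Take $X$ from (R3) with $k=d-1$, on a set disjoint from $V$. Call $\rho,\zeta_1,\ldots,\zeta_t$ and their vertices marked. Let $\pi$ map $\rho$ bijectively onto $\iota$, map $\zeta_j$ bijectively onto $\gamma_j$, and fix the other vertices. By the distance condition, a face of $X$ meets at most one marked face, and the marked neighbors of an unmarked vertex all lie in one marked face. Hence $\pi$ preserves the cardinality of faces, and distinct faces with at least $k$ elements have distinct images.

Take a normal sequence for the collapse in (R3). Let $G_1,\ldots,G_s$ be the images of the $d$-element faces of $X$ in the order of their removal, and let $g_i$ be the image of the free face used at that step. Then (i) is clear. Property (ii) holds because the faces $\zeta_j$ are never removed. Property (iii) holds because no $k$-element face other than $\rho$ is free.
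\end{proof}

\begin{prop}\label{partial}
Let $d\geq4$. Suppose that a $d$-uniform chordal clutter $\C_0$ has a simplicial element $e$ such that $\C_0\setminus e$ is not chordal. Then there is a non-chordal $d$-uniform clutter $\C$ which becomes chordal after the removal of a single circuit containing a simplicial element.
\end{prop}

\begin{proof}
Put $\Delta_0=\Delta(\C_0)$, $N=N_{\C_0}[e]$ and $Z=N\setminus e$, and write $e=R\cup\{a,b\}$ with $|R|=d-3$. Take new vertices $a',b',c$. Let $B$ be the complex of those subsets of $N\cup\{a',b',c\}$ which contain neither $\{a,a'\}$ nor $\{b,b'\}$. Let $\Delta_1=\Delta_0\cup B$, with vertex set $V$, and put
\[
Q=R+c,\qquad \iota=Q+b,\qquad F=e+c=Q\cup\{a,b\}.
\]
Let $\gamma_1,\ldots,\gamma_t$ be the $(d-1)$-element faces of $\Delta_1$ which differ from $e$ and do not contain $Q$. Take $\G$ from Lemma~\ref{gadget} and define $\C=\F_d(\Delta_1)\cup\G$. By (i), no circuit of $\G$ lies in $V$ or contains $e$, and no circuit of $\C$ contains $\{a,a'\}$ or $\{b,b'\}$. In particular $N_\C[e]=N+c$, so $e$ is simplicial over $\C$.

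\medskip
\emph{Step 1. Every clique $Y$ of $\C$ with $d+1$ elements lies in $V$.}
Otherwise $Y$ contains a circuit of $\G$. Let $G_i$ be the first one, and let $H$ be the other $d$-subset of $Y$ containing $g_i$. By (ii), $H\notin\G$. So $H\subseteq V$, and hence $g_i=\iota$. Write $H=\iota+z$ and $Y=H+y$, where $y\notin V$. Then $Q\cup\{z,y\}$ is a circuit of $\G$. This contradicts (i), because $Q+z$ is none of $\iota,\gamma_1,\ldots,\gamma_t$.

\medskip
\emph{Step 2. The only simplicial maximal subcircuit of $\C$ is $e$.}
Let $g\neq e$ be a maximal subcircuit. If $g\subseteq V$, then $g\in\Delta_1$ by (i). Suppose first that $g=Q+z\subseteq V$. Then $g\in B$. One of the pairs $\{a,a'\}$, $\{b,b'\}$ avoids $z$, and this pair is contained in $N_\C[g]$. So $N_\C[g]$ is not a clique. In the remaining cases $g$ is one of the $\gamma_j$, or $g\not\subseteq V$. By (iii), $g$ then lies in two circuits of $\G$. Their union is a $(d+1)$-subset of $N_\C[g]$, and it is not a clique by Step~1.

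\medskip
\emph{Step 3. The clutter $\C$ is not chordal.}
Chordality passes to the subclutter induced on a set $W$. Indeed, deleting an element not contained in $W$ does not affect this subclutter, and a simplicial element contained in $W$ remains simplicial in it. If $\C$ were chordal, then $\C\setminus e$ would be chordal by Step~2. But on the vertex set of $\C_0$, the clutter $\C\setminus e$ induces $\C_0\setminus e$.

\medskip
\emph{Step 4. Removing the circuit $F$ from $\C$ gives a chordal clutter.}
This clutter is $\F_d(\Delta_1\setminus F)\cup\G$. The link of $Q$ in $\Delta_1\setminus F$ is the join of $\langle Z\rangle$ with the path $a,b',a',b$. So we can collapse successively at
\[
Q+a,\quad Q+b',\quad Q+a',\quad\text{and}\quad Q+z\ \text{ for } z\in Z.
\]
By (i), none of these sets lies in a circuit of $\G$, so these steps are deletions of simplicial elements of the whole clutter. They leave $\F_d(\Delta_2)\cup\G$, where $\Delta_2=\Delta_1\setminus Q$. By (ii), no $g_i$ is a face of $\Delta_2$. We may therefore delete $g_1,\ldots,g_s$ in this order, since each lies in exactly one circuit at its turn. This leaves $\F_d(\Delta_2)$.

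Finally, delete the vertices $a',b',c$ from $\Delta_2$ in this order. At their turn, their links are
\[
\partial\{b,b'\}*\partial Q*\langle Z\rangle,\qquad \partial Q*\langle Z+a\rangle,\qquad \partial R*\langle Z\cup\{a,b\}\rangle.
\]
Each of these is the join of a simplex with a complex whose faces have at most $d-2$ elements, so it is $(d-2)$-collapsible. By Lemma~\ref{collapse}(c), $\Delta_2\searrow_{d-1}\Delta_0$. By Lemma~\ref{dictionary}(a), deletions of simplicial elements lead from $\F_d(\Delta_2)$ to the chordal clutter $\C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
Let $d\leq3$, and let $e$ be simplicial over $\C$. If $\C$ is chordal, then $\Delta(\C)\setminus e$ is $(d-1)$-collapsible by (R1) and (R2), so $\C\setminus e$ is chordal by Lemma~\ref{dictionary}(a). The converse holds by definition. Now let $\C'$ arise from $\C$ by removing some circuits through $e$. The set $N_{\C'}[e]\subseteq N_\C[e]$ contains none of the removed circuits, so $e$ is simplicial over $\C'$. Since $\C'\setminus e=\C\setminus e$, the clutter $\C$ is chordal if and only if $\C'$ is. Hence (d) implies (a) and (c). Also (a) implies (b), because complete clutters are chordal by (R1).

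Let $d\geq4$. Theorem~\ref{main}, applied to $3$-uniform clutters with $m=d$, gives a $3$-reachable complex $\Delta$ on some $[n]$ whose minimal non-faces have three elements and which satisfies $\vn(\Delta)>d$. The clutter $\D=\F_d(\Delta)$ is neither empty nor complete. As $3\leq d-1$, Lemma~\ref{dictionary}(a) shows that $\D$ arises from $\C_{n,d}$ by deletions of simplicial elements. So it is a simplicial clutter. Every clique of $\D$ with at least $d$ elements is a face of $\Delta$. A simplicial maximal subcircuit of $\D$ would therefore be a free face of $\Delta$, so there is none. Thus $\D$ is not chordal, and (b) fails.

In the sequence of deletions from $\C_{n,d}$ to $\D$, some step turns a chordal clutter into a non-chordal one. Proposition~\ref{partial} now gives a non-chordal clutter with $\varnothing$ as a simplicial subclutter. So (c) fails as well.
\end{proof}

\begin{rem}
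Consider the chordal clutters, the clutters which are empty or have $\varnothing$ as a simplicial subclutter, and the clutters which can be emptied by removing circuits that are admissible over every field. By Corollary~\ref{iterate}, all three classes give ideals with a linear resolution over every field. The first class is strictly smaller than the second exactly when $d\geq4$. The dunce hat shows that the second is strictly smaller than the third already for $d=3$.
\end{rem}

\end{document}
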